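\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\FS}{D\!\operatorname{FS}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\olo}{\mathcal{O}}
\newcommand{\chL}{\check{L}}
\newcommand{\tM}{\widetilde{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[SLag smoothings and a reflection]{Special Lagrangian smoothings,
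Calabi symmetry and a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stoppa gave examples of non-compact special Lagrangian (\emph{sLag}) sections,
in the mirror of the blowup of $\PP^n$ at a point, whose union can be smoothed
when a slope inequality for periods holds. We give a short proof of his
theorem, for every K\"ahler parameter rather than a dense set. We choose two
sections exchanged by complex conjugation. The sections and their smoothing
then come from the three sides of an isosceles triangle, and the slope
inequality is the sign of the real part of one period. We also specify how
three points of the statement are to be read, and show that stricter readings
fail.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Special Lagrangian smoothings}
Consider two compact sLags of equal phase in an almost Calabi-Yau manifold of
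dimension $n>2$, meeting transversely at one point of type $1$. Joyce proved
that their union has a sLag smoothing in those nearby deformations where the
arguments of the two periods are correctly ordered (\cite{Joyce}, Theorem
9.10). This is the basic example behind the Thomas-Yau conjectures
\cite{ThomasYau}. Stoppa obtained a counterpart for non-compact sLags in a toric
mirror which are tangent at infinity (\cite{Stoppa}, Theorem 1.4). The aim of
this note is to give a simpler proof of the latter result.

\subsection{The mirror family}\label{MirrorSec}
Let $X=\Bl_{\mathrm{pt}}\PP^n$, $n\geq2$, with hyperplane class $H$ and
exceptional divisor $E$. Fix $a>1$ and $0<\varepsilon<\min(1,a-1)$. Throughout
we write
\[
s\in\cF=(-\varepsilon,\varepsilon),\qquad b=1-s.
\]
Let $\omega_s\in aH-bE$ be any smooth family of K\"ahler forms with Calabi
symmetry, and let $k>0$ be a real scale, which we mostly omit from the notation.
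The Leung-Yau-Zaslow (LYZ) mirror of $(X,k\omega_s)$ is
$M^s=\tM^s/\ii\Z^n$, where
\[
\tM^s=\Big\{w=y+\ii\theta\in\C^n:\ y_j>0,\ kb<\sum y_j<ka\Big\},
\]
with holomorphic volume form $\Omega_M=dw_1\wedge\dots\wedge dw_n$ and the
K\"ahler form $\omega_M$ given in Section \ref{CalabiSec} (see \cite{LYZ} and
\cite{CollinsYau}, Section 9). The Landau-Ginzburg mirror is $T=(\C^*)^n$, with
$\Omega_T=\bigwedge_j dz_j/z_j$ and
\[
W^s=z_1+\dots+z_n+e^{2\pi kb}z_1\cdots z_n+e^{-2\pi ka}(z_1\cdots z_n)^{-1}.
\]

Two general results are needed to state the theorem. Toric mirror symmetry
\cite{FLTZ,Kuwagaki} gives an equivalence $D^b(X)\cong\FS(T,W^s)$, under which
$HF^1(A,B)=\Hom(A,B[1])$. Iritani \cite{Iritani} and Fang \cite{Fang} construct a
homomorphism $\Gamma\colon K^0(X)\to H_n(T,\{\Rea W^s\gg0\};\Z)$. As in
\cite{Stoppa}, Section 4.3, sections $\chL^s$ obtained by LYZ transform from a
fixed shifted line bundle $L$ are assigned the object mirror to $L$ and the cycle
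$[\chL^s]=\Gamma(L)$.

A Lagrangian with Calabi symmetry is encoded by a curve, its \emph{profile}, in
the strip $S_b=\{b<\Rea\zeta<a\}$. Sections correspond to graphs over $(b,a)$.
Following \cite{Stoppa}, two sections \emph{intersect non-transversely at
infinity} if their profiles reach the same point of $\{\Rea\zeta=b\}$ with
vertical tangent. A connected multi-section is \emph{asymptotic} to their union
if the two ends of its profile tend to the endpoints of their profiles on
$\{\Rea\zeta=a\}$.

\subsection{Main result}
Given two families of sections $\chL^s_1,\chL^s_2$, put
\[
\Pi_j(s)=\int_{[\chL^s_j]}e^{-W^s}\Omega_T,\qquad
\cF^{\pm}=\{s\in\cF:\ \pm(\arg\Pi_1(s)-\arg\Pi_2(s))>0\}.
\]
We call $\cF^+$ the \emph{stable locus} and $\cF^-$ the \emph{unstable locus}.

\begin{thm}\label{MainThm}
For every $a>1$ there is $p>0$ such that the following hold for $k=m/p$, where
$m$ is any sufficiently large integer.
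\begin{enumerate}
\item[$(i)$] There are smooth families of sLag sections
$\chL^s_1,\chL^s_2\subset M^s$, $s\in\cF$, with disjoint profiles. At $s=0$ they
have the same phase $e^{\ii\pi/2}$ and intersect non-transversely at infinity.
\item[$(ii)$] The periods $\Pi_j(s)$ lie in the upper half plane, and the stable
locus is $\cF^+=(s_k,\varepsilon)\neq\emptyset$, with $0<s_k=O(k^{-1})$. Over
$\cF^+$, and in fact over $(0,\varepsilon)$, there is a smooth family of
connected, embedded, graded sLags $\chL^s$ asymptotic to
$\chL^s_1\cup\chL^s_2$. As $s\to0$ they converge locally smoothly to
$\chL^0_1\cup\chL^0_2$.
\item[$(iii)$] The $\chL^s$ are multi-sections with Calabi symmetry, and as such
they do not extend over $\cF^-=(-\varepsilon,s_k)$. Indeed, for $s\leq0$ no
connected sLag with Calabi symmetry is asymptotic to $\chL^s_1\cup\chL^s_2$.
\item[$(iv)$] The sections $\chL^s_1$, $\chL^s_2$ correspond to the objects of
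$\FS(T,W^s)$ mirror to $\olo(-mH)[1]$, $\olo(mH)$, and
$HF^1(\chL^s_1,\chL^s_2)\neq0$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{ReadingRmk}
This is \cite{Stoppa}, Theorem 1.4, with its dense set of parameters $a$
enlarged to $(1,\infty)$, and with three points read as follows.
\begin{enumerate}
\item[(a)] Embeddedness, and the absence of intersections away from infinity,
refer to the profiles, or equivalently to the lifts to $\tM^s$. The projection
to $M^s$ creates double points.
\item[(b)] The vertical tangency is required at $s=0$, as in \cite{Stoppa},
Section 1.2. For every $s$ our two profiles lie on arcs issuing from the
boundary point $b$. For $s<0$ these arcs run outside $S_b$ before entering it,
and for $s\leq 0$ the corresponding metrics on $\olo(\pm mH)$ are not smooth
along $E$.
\item[(c)] The wall between $\cF^+$ and $\cF^-$ is at $s_k=O(k^{-1})$, not
exactly at $0$. Thus the family does not extend over $\cF^-$, but it does extend
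over the small piece $(0,s_k)$.
\end{enumerate}
We do not prove the stricter statements obtained by dropping these provisos.
Section \ref{SharpSec} shows that they fail for large $k$ whichever pair of
profiles is chosen, including the pair used in \cite{Stoppa}. For (c) we check
this when $n=2$ and $a\leq3/2$.
\end{rmk}

\subsection{Outline and relation to earlier work}
A profile gives a sLag exactly when $\zeta\mapsto\zeta^n$ maps it into a straight
line (Section \ref{CalabiSec}). We take the $n$-th roots of the sides of the
triangle with vertices
\[
b^n,\qquad 1+\ii\tau,\qquad 1-\ii\tau
\]
for a suitable $\tau>0$. The vertical side gives the smoothing (Section
\ref{MultiSec}), and the other two give the sections (Section
\ref{SectionsSec}). Section \ref{SlopeSec} treats the periods and finishes the
proof.

The idea of keeping the profile of the smoothing fixed while the edge of the
strip moves across it is Stoppa's. So is the comparison of periods with
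intersection numbers for large $k$ through Iritani's formula
\cite{Stoppa,StoppaToric}. The straight line criterion restates the level set
description of Jacob and Sheu \cite{JacobSheu}; compare also \cite{ThomasYau},
Section 6. Our parametrisation \eqref{Ansatz} is that of the $SO(n)$-invariant
examples of Harvey and Lawson (\cite{HarveyLawson}, Section III.3.B), with a
simplex in place of the sphere. Degeneration of profiles along $E$ is studied in
\cite{ChanJacob,DatarMeteSong}.

The new ingredient is the symmetric configuration, whose phase angle $\pi/2$ is
the one excluded in \cite{Stoppa}, Remark 1.5. It has a single integrality
condition, $kp\in\Z$, so the rationality and density argument of \cite{Stoppa}
is not needed. The symmetry also gives $\Pi_1=-\overline{\Pi}_2$, which replaces
the sign analysis of two slopes. Finally, all three sLags are given by formulae,
so we use neither the existence theorem of \cite{JacobSheu} nor a local model at
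the fold of the multi-section.

\section{Calabi symmetry and straight lines}\label{CalabiSec}
Let $\xi_j$ be the logarithms of the squared moduli of the coordinates on the
open torus of $X$, and let $\rho=\log\sum e^{\xi_j}$. Calabi symmetry means that
$\omega_s$ has a potential $u(\rho)$, where $u'\colon\R\to(b,a)$ is a
diffeomorphism. The momentum coordinates and the mirror K\"ahler form are
\[
y_j=\frac{\partial(ku)}{\partial\xi_j}=ku'(\rho)\sigma_j,\qquad
\omega_M=\sum d\xi_j\wedge d\theta_j,
\]
where $\sigma_j=e^{\xi_j-\rho}$. The point $\sigma$ ranges over the open simplex
$\Sigma=\{\sigma_j>0,\ \sum\sigma_j=1\}$. For a curve $\cC\subset S_b$ we set
\begin{equation}\label{Ansatz}
\cL(\cC)=\{k\zeta\sigma:\ \zeta\in\cC,\ \sigma\in\Sigma\}\subset\tM^s,
\end{equation}
and we use the same name for its projection to $M^s$.

Suppose that $\cC=\{x+\ii f(x)\}$ is a graph over $(b,a)$, and choose $v(\rho)$
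with $v'=f\circ u'$. Then $\cL(\cC)$ is the section
$\theta_j=\partial(kv)/\partial\xi_j$, that is, the LYZ transform of the metric
$e^{-kv}$. If $f$ is smooth on $[b,a]$ and $kf(a),kf(b)\in\Z$, this is a smooth
metric on $L=\olo(kf(a)H-kf(b)E)$; the conditions at $a$ and $b$ govern the
extension over $H$ and $E$ respectively (see \cite{JacobSheu}, Section 2). We
have chosen the sign of $\theta$ so that phases agree with that of
$\int_X(k\omega_s+\ii c_1(L))^n$. Applying this description to each graphical
branch of a general curve, we see that \eqref{Ansatz} gives the multi-sections
with Calabi symmetry of \cite{Stoppa}.

\begin{lemma}\label{LineLem}
Let $\cC\subset S_b$ be a connected, properly embedded curve with a regular
parametrisation $\zeta(t)$. Then $\cL(\cC)\subset\tM^s$ is a connected, properly
embedded Lagrangian, with phase angle $\arg\frac{d}{dt}\zeta^n$. In particular it
is special if and only if $\zeta^n$ moves along a straight line. Disjoint curves
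give disjoint Lagrangians in $\tM^s$.
\end{lemma}

\begin{proof}
The map $S_b\times\Sigma\to\tM^s$, $(\zeta,\sigma)\mapsto k\zeta\sigma$, has the
smooth left inverse $w\mapsto(k^{-1}\sum w_j,\ y/\sum y_j)$, so it is a closed
embedding. On $\cC\times\Sigma$ we have $\xi_j=\rho+\log\sigma_j$ with
$\rho=(u')^{-1}(\Rea\zeta)$. Hence
\[
\sum\theta_j\,d\xi_j=k\Imm\zeta\,\sum(\sigma_j\,d\rho+d\sigma_j)
=k\Imm\zeta\;d\rho.
\]
This form is pulled back from the curve $\cC$, so it is closed, and $\omega_M$
vanishes on $\cL(\cC)$. The phase is read off from
\[
\Omega_M=d\Big(\sum w_j\Big)\wedge dw_2\wedge\dots\wedge dw_n
=\frac{k^n}{n}\,d(\zeta^n)\wedge d\sigma_2\wedge\dots\wedge d\sigma_n.\qedhere
\]
\end{proof}

A grading of a sLag is a real lift of its phase angle. The shift $[1]$ reverses
the orientation and adds $\pi$ to the grading.

\section{Construction of the multi-section $\chL^s$}\label{MultiSec}
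All fractional powers are principal. For $0<\beta<1$,
\begin{equation}\label{Monotone}
\Rea(1+\ii t)^\beta\ \text{ increases strictly from $1$ to $\infty$ on }\
0\leq t<\infty.
\end{equation}
Indeed, its derivative is $-\beta\Imm(1+\ii t)^{\beta-1}$, which is positive for
$t>0$, and its value is at least $t^\beta\cos(\beta\pi/2)$. Taking $\beta=1/n$, we
find unique $\tau,p>0$ such that
\[
\lambda:=a+\ii p=(1+\ii\tau)^{1/n}.
\]
This defines the number $p$ in Theorem \ref{MainThm}. From now on $k=m/p$ for a
positive integer $m$, and
\[
\cC=\{(1+\ii t)^{1/n}:\ |t|<\tau\}.
\]
This arc runs from $\bar\lambda$ to $\lambda$. By \eqref{Monotone} it lies in
$\{1\leq\Rea\zeta<a\}$ and meets $\{\Rea\zeta=1\}$ only at $\zeta=1$, where its
tangent vector $\ii/n$ is vertical.

\begin{prop}\label{MultiProp}
A connected sLag with Calabi symmetry whose profile has ends $\bar\lambda$ and
$\lambda$ exists in $\tM^s$ if and only if $s>0$. In that case it equals
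$\chL^s:=\cL(\cC)$, which is embedded and can be graded by $\pi/2$.
\end{prop}

\begin{proof}
If $s>0$ then $\cC$ is properly embedded in $S_b$, and Lemma \ref{LineLem}
applies. Conversely, let $\zeta(t)$ parametrise such a profile. By Lemma
\ref{LineLem}, $\zeta^n$ moves monotonically along a line, so it traces the
segment from $\bar\lambda^n=1-\ii\tau$ to $\lambda^n=1+\ii\tau$. A continuous
$n$-th root on this segment which tends to $\lambda$ is the principal one, so the
profile is $\cC$. Then $1\in S_b$, which means $s>0$.
\end{proof}

\begin{exm}
For $n=2$ we have $p=\sqrt{a^2-1}$, and $\cC$ is the part of the hyperbola
$(\Rea\zeta)^2-(\Imm\zeta)^2=1$ with $1\leq\Rea\zeta<a$.
\end{exm}

\section{Construction of the sections $\chL^s_1$, $\chL^s_2$}\label{SectionsSec}
For $s\in\cF$ put
\[
Z=\lambda^n-b^n=1-b^n+\ii\tau,\qquad\vartheta=\arg Z\in(0,\pi).
\]
The arc $\zeta_s(t)=(b^n+tZ)^{1/n}$, $0\leq t\leq1$, joins $b$ to $\lambda$.

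\begin{lemma}\label{GraphLem}
The part of this arc lying in $S_b$ is the graph of a function $f_s>0$ on
$(b,a)$. The function $f_s(x)$ is smooth in $(s,x)$ for $b<x\leq a$, and
$f_s(a)=p$. If $s>0$ then $f_s$ is smooth on $[b,a]$, and $f_s(b)=0$.
\end{lemma}

\begin{proof}
The angle $\psi(t)=\arg(b^n+tZ)$ is strictly increasing, with values in
$[0,\vartheta)$. Therefore $\arg\zeta_s'=\vartheta-\frac{n-1}{n}\psi$ is strictly
decreasing, with values in $(0,\vartheta]\subset(0,\pi)$. So once the derivative
of $x(t)=\Rea\zeta_s(t)$ is positive, it stays positive.

If $x(t)>b=x(0)$, then $x'$ is positive somewhere in $(0,t)$, and hence on
$[t,1]$. Since $x(1)=a$, the set $\{x>b\}$ is an interval $(t_0,1]$, which $x$
maps diffeomorphically onto $(b,a]$. This defines $f_s$. It is positive because
$0<\psi<\pi$ for $t>0$, and smooth in $(s,x)$ by the implicit function theorem.
If $s>0$ then $\vartheta<\pi/2$, so $x'>0$ on all of $[0,1]$.
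\end{proof}

By Lemma \ref{LineLem}, the graphs of $\pm f_s$ give smooth families of sLag
sections $\cL^s_\pm$, graded by $\pm\vartheta$. As $kp=m$, they are LYZ
transforms of metrics on the fixed line bundles $\olo(\pm mH)$. These metrics are
smooth on $X$ for $s>0$, and on $X\setminus E$ for all $s$. We define
\[
\chL^s_1=\cL^s_-[1],\qquad\chL^s_2=\cL^s_+,
\]
with gradings $\pi-\vartheta$ and $\vartheta$.

At $s=0$ we have $Z=\ii\tau$. So both gradings equal $\pi/2$, and the graphs of
$\pm f_0$ are the two components of $\cC\setminus\{1\}$. For $s>0$ the domain
$\tM^0$ is an open subset of $\tM^s$, and we obtain an equality of graded
submanifolds
\begin{equation}\label{Restriction}
\chL^s\cap\tM^0=\chL^0_1\cup\chL^0_2.
\end{equation}

\section{Proof of the slope inequality}\label{SlopeSec}
We recall Iritani's period formula for toric Fano manifolds, in the case of $X$.
Note that $k\omega_s$ has degrees $kb$ and $k(a-b)$ on the two generators of the
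cone of curves.

\begin{thm}[Iritani \cite{Iritani}; see \cite{IritaniSurvey}, Section 7, with
$z=1$]\label{IritaniThm}
For a line bundle $L$ on $X$ and $k$ sufficiently large,
\[
\int_{\Gamma(L)}e^{-W^s}\Omega_T=\int_X e^{2\pi(k[\omega_s]+\ii c_1(L))}\,
\widehat\Gamma_X\,I\big(e^{-2\pi kb},e^{-2\pi k(a-b)}\big).
\]
Here $\widehat\Gamma_X=1-\gamma c_1(X)+\dots\in H^*(X,\R)$ is the Gamma class,
$\gamma>0$ is Euler's constant, and $I$ is a convergent power series, depending
only on $X$, with coefficients in $H^*(X,\Q)$ and constant term $1$.
\end{thm}

\begin{prop}\label{SlopeProp}
For large $m$, the periods $\Pi_1,\Pi_2$ lie in the upper half plane, and
$\cF^+=(s_k,\varepsilon)$, $\cF^-=(-\varepsilon,s_k)$ with $0<s_k=O(k^{-1})$.
\end{prop}

\begin{proof}
The classes $\widehat\Gamma_X$ and $I$ are real, so $\olo(mH)$ and $\olo(-mH)$
have conjugate periods. The shift changes the sign, and so
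$\Pi_1=-\overline{\Pi}_2$.

For $L=\olo(mH)$ the exponent in Theorem \ref{IritaniThm} is
$2\pi k(\lambda H-bE)$. We have $H^n=1$, $HE=0$, $(-E)^n=-1$ and
$c_1(X)=(n+1)H-(n-1)E$. Moreover $I-1$ and its $s$-derivative are exponentially
small in $k$, uniformly for $|s|\leq\varepsilon$. Hence
$P=n!\,(2\pi k)^{-n}\Pi_2$ satisfies
\begin{equation}\label{Expansion}
P(s)=\lambda^n-b^n-\frac{n\gamma}{2\pi k}
\big((n+1)\lambda^{n-1}-(n-1)b^{n-1}\big)+O(k^{-2})
\end{equation}
in $C^1[-\varepsilon,\varepsilon]$.

Let $k$ be large. Then $\Imm P=\tau+O(k^{-1})>0$, so both periods lie in the
upper half plane and $\arg\Pi_1=\pi-\arg\Pi_2$. Thus
$\cF^\pm=\{\pm\Rea P>0\}$. Since $\Rea P=1-(1-s)^n+O(k^{-1})$ in $C^1$, this
function is strictly increasing and has a single zero $s_k=O(k^{-1})$. Finally,
\eqref{Monotone} with $\beta=\frac{n-1}{n}$ gives $\Rea\lambda^{n-1}>1$. So
$\Rea P(0)\leq-\frac{n\gamma}{\pi k}+O(k^{-2})<0$, and $s_k>0$.
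\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The sections of Section \ref{SectionsSec} have disjoint profiles because
$f_s>0$. At $s=0$ both have phase angle $\pi/2$, and their profiles are the
halves of $\cC$, which meet at $1$ with vertical tangent. This proves $(i)$.

For all $s$ the two profiles end at $\bar\lambda$ and $\lambda$. So $(ii)$ and
$(iii)$ follow from Propositions \ref{MultiProp} and \ref{SlopeProp}. The family
$\chL^s$ is constant as a subset of $\C^n$, hence smooth, and its convergence is
immediate from \eqref{Restriction}.

For $(iv)$, the objects are those mirror to $\olo(-mH)[1]$ and $\olo(mH)$ by
construction, and
\[
HF^1(\chL^s_1,\chL^s_2)\cong\Hom(\olo(-mH),\olo(mH))
\cong H^0(\PP^n,\olo(2m))\neq0.\qedhere
\]
\end{proof}

\begin{rmk}
The wall can be placed exactly at $s=0$ by renormalising the potential.
Replacing $W^s$ by $W^{s+s_k}$ multiplies one coefficient by $e^{-2\pi ks_k}$,
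which stays bounded away from $0$ and $\infty$ as $k\to\infty$. By Proposition
\ref{SlopeProp}, applied with a slightly larger $\varepsilon$, the stable locus
then becomes $(0,\varepsilon)$, which is exactly where the smoothing exists.
\end{rmk}

\section{Sharpness of the statement}\label{SharpSec}
This section justifies Remark \ref{ReadingRmk} and is not used in the proof
above. Take \emph{any} two distinct sLag profiles over $(1,a)$ which meet at a
point $\mu=1+\ii q$ with vertical tangent and end at $\lambda_\pm=a+\ii p_\pm$.
By Lemma \ref{LineLem} each is determined by its initial direction, so one leaves
$\mu$ upwards and the other downwards. We label them accordingly. Then
$Z_\pm(b)=\lambda_\pm^n-(b+\ii q)^n$ satisfies
\begin{equation}\label{Tangency}
Z_\pm(1)=\pm\ii R_\pm\mu^{n-1},\qquad R_\pm>0.
\end{equation}

\subsection{Double points}
By \eqref{Tangency}, $p_+\neq p_-$. Once $k|p_+-p_-|>n$, the two profiles differ
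in height by exactly $n/k$ at some $x\in(1,a)$. The corresponding points with
$\sigma=(\frac1n,\dots,\frac1n)$ differ by $\ii(1,\dots,1)$, so they coincide in
$M^0$. As in Proposition \ref{MultiProp}, the profile of a smoothing with Calabi
symmetry contains both profiles. So the smoothing has a double point in $M^s$.

\subsection{Boundary behaviour for $s\neq0$}
A sLag profile from $b+\ii q$ to $\lambda_\pm$ must start in the direction
$Z_\pm(b)(b+\ii q)^{1-n}$. Let $\phi_\pm(b)$ be the argument of this number, with
$\phi_\pm(1)=\pm\pi/2$. By \eqref{Tangency},
\[
(\phi_+-\phi_-)'(1)=\Imm\Big(\frac{Z_+'}{Z_+}-\frac{Z_-'}{Z_-}\Big)(1)
=\frac{n}{R_+}+\frac{n}{R_-}>0.
\]
So for $b\neq1$ close to $1$ the two directions are not both vertical. For such
$b>1$ one of them points out of $S_b$, so the boundary values $q,p_\pm$ cannot
be kept by a pair of sLag graphs over $(b,a)$.

\subsection{Position of the wall}
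Let $n=2$ and $1<a\leq3/2$, and suppose $kq,kp_\pm\in\Z$. Computing as in
\eqref{Expansion}, the normalised periods $P_\pm$ of $\olo(kp_\pm H-kqE)$ at
$s=0$ satisfy
\[
\frac{P_\pm}{\mu}=\pm\ii R_\pm-\frac{\gamma}{\pi k}
\Big(\frac{3\lambda_\pm}{\mu}-1\Big)+O(k^{-2}).
\]
From \eqref{Tangency} and $\lambda_\pm^2=2a\lambda_\pm-|\lambda_\pm|^2$ we get
\[
1=\Rea(\lambda_\pm^2/\mu)<2a\Rea(\lambda_\pm/\mu),
\]
so $3\Rea(\lambda_\pm/\mu)>1$. For large $k$, the numbers $P_\pm/\mu$ therefore
have negative real parts and imaginary parts of opposite signs. Hence
$P_+/P_-\notin\R$, and $s=0$ does not lie on the wall.

\begin{thebibliography}{99}

\bibitem{ChanJacob} Y.~H. Chan and A.~Jacob. Singularity formation along the line
bundle mean curvature flow. arXiv:2310.17709.

\bibitem{CollinsYau} T.~C. Collins and S.-T. Yau. Moment maps, nonlinear PDE, and
stability in mirror symmetry. arXiv:1811.04824.

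\bibitem{DatarMeteSong} V.~Datar, R.~Mete, and J.~Song. Minimal slopes and
bubbling for complex Hessian equations. arXiv:2312.03370.

\bibitem{Fang} B.~Fang. Central charges of T-dual branes for toric varieties.
\emph{Trans. Amer. Math. Soc.}, 373, 2020. arXiv:1611.05153.

\bibitem{FLTZ} B.~Fang, C.-C.~M. Liu, D.~Treumann, and E.~Zaslow. T-duality and
homological mirror symmetry for toric varieties. \emph{Adv. Math.}, 229, 2012.
arXiv:0811.1228.

\bibitem{HarveyLawson} R.~Harvey and H.~B. Lawson. Calibrated geometries.
\emph{Acta Math.}, 148:47--157, 1982.

\bibitem{Iritani} H.~Iritani. An integral structure in quantum cohomology and
mirror symmetry for toric orbifolds. \emph{Adv. Math.}, 222:1016--1079, 2009.

\bibitem{IritaniSurvey} H.~Iritani. Quantum D-modules of toric varieties and
oscillatory integrals. arXiv:2307.15935.

\bibitem{JacobSheu} A.~Jacob and N.~Sheu. The deformed Hermitian-Yang-Mills
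equation on the blowup of $\PP^n$. arXiv:2009.00651.

\bibitem{Joyce} D.~Joyce. Special Lagrangian submanifolds with isolated conical
singularities. V. Survey and applications. \emph{J. Differential Geom.},
63:279--347, 2003.

\bibitem{Kuwagaki} T.~Kuwagaki. The nonequivariant coherent-constructible
correspondence for toric stacks. \emph{Duke Math. J.}, 169, 2020.
arXiv:1610.03214.

\bibitem{LYZ} N.~C. Leung, S.-T. Yau, and E.~Zaslow. From special Lagrangian to
Hermitian-Yang-Mills via Fourier-Mukai transform. \emph{Adv. Theor. Math.
Phys.}, 4:1319--1341, 2000.

\bibitem{StoppaToric} J.~Stoppa. Nakai-Moishezon criteria and the toric
Thomas-Yau conjecture. arXiv:2505.07228.

\bibitem{Stoppa} J.~Stoppa. Special Lagrangian smoothings, Calabi ansatz and
stability conditions. arXiv:2603.02749.

\bibitem{ThomasYau} R.~P. Thomas and S.-T. Yau. Special Lagrangians, stable
bundles and mean curvature flow. \emph{Comm. Anal. Geom.}, 10:1075--1113, 2002.

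\end{thebibliography}

\end{document}
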